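\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,linktocpage,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ab}{\bar a}
\newcommand{\Gb}{\overline G}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}

\title{\textbf{A short proof of the Green function expansion\\
for elliptic systems with random coefficients}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
Wang and Xu proved an annealed error estimate, valid up to the boundary of a
$C^{2,\tau}$ domain, for the two-scale expansion of the mixed derivatives of
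the Green function of a random elliptic system. We give a short proof which
uses only the growth bound for the whole-space correctors and classical
elliptic theory. The main observation is that freezing the homogenized
gradient in the resolvent identity produces exactly the term containing the
Dirichlet corrector. What remains is a homogenization commutator, and one
integration by parts estimates it. The same integration by parts gives the
boundary Lipschitz estimate, which we also prove. In dimension two the
resulting bound is sharper than the original one.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and assumptions}

The mixed derivative of the Green function is the kernel of the map which
sends a divergence-form source to the gradient of the solution. Its two-scale
expansion is therefore a pointwise form of homogenization. For random systems
in a bounded domain this expansion is the main result of Wang and Xu
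\cite[Theorem~1.4]{WX}. The purpose of this paper is to prove it more simply.

Let $d\ge2$ and $\mathcal L_\varepsilon:=-\nabla\cdot a^\varepsilon\nabla$,
where $a^\varepsilon:=a(\cdot/\varepsilon)$. The assumptions are those of
\cite{WX}. The field $a$, which need not be symmetric, is bounded and
elliptic:
\begin{equation}\label{a:1}
\xi\cdot a(x)\xi\ge\lambda|\xi|^2,\qquad |a(x)\xi|\le\lambda^{-1}|\xi|.
\end{equation}
It is drawn from a stationary ensemble $\langle\cdot\rangle$ with a
\emph{spectral gap}: for every random variable $Z=Z(a)$,
\begin{equation}\label{a:2}
\big\langle (Z-\langle Z\rangle)^2\big\rangle\le\lambda_1
\Big\langle\int_{\R^d}\Big(\fint_{B_1(x)}
\Big|\frac{\partial Z}{\partial a}\Big|\Big)^2dx\Big\rangle,
\end{equation}
where $\partial Z/\partial a$ is the functional derivative. Finally, $a$ is
\emph{locally smooth}: for some $\alpha\in(0,1)$ and all $p\in[1,\infty)$,
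\begin{equation}\label{a:3}
\big\langle\|a\|_{C^{0,\alpha}(B_1)}^p\big\rangle\le\lambda_2(p).
\end{equation}
Everything below applies to systems; Subsection~\ref{sec:notation} explains
how to read the scalar notation.

\subsection{Main results}

Let $\Omega\subset\R^d$ be a bounded domain of diameter $R_0$, and let $\ab$
be the homogenized coefficient. We write $G_\varepsilon$ and $\Gb$ for the
Dirichlet Green functions of $\mathcal L_\varepsilon$ and
$-\nabla\cdot\ab\nabla$ in $\Omega$. The Dirichlet correctors are defined by
\[
\mathcal L_\varepsilon\Phi_{\varepsilon,i}=0\quad\text{in }\Omega,\qquad
\Phi_{\varepsilon,i}=x_i\quad\text{on }\partial\Omega,
\]
and $\Phi^*_{\varepsilon,i}$ is defined in the same way from the transposed
field $a^*$. Put
\[
\mu_2(t):=\ln^{1/2}(2+t),\qquad \mu_d(t):=1\quad\text{for }d\ge3.
\]

\begin{theorem}[Green function's expansion]\label{thm:main}
Assume \eqref{a:1}--\eqref{a:3}. Let $\Omega$ be a bounded $C^{2,\tau}$
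domain with $\tau\in(0,1]$, let $\varepsilon\in(0,1]$, and set
\begin{equation}\label{eq:E}
\mathcal E_\varepsilon(x,y):=\nabla_x\nabla_yG_\varepsilon(x,y)
-\nabla\Phi_{\varepsilon,i}(x)\otimes\nabla\Phi^*_{\varepsilon,j}(y)\,
\partial_{x_i}\partial_{y_j}\Gb(x,y).
\end{equation}
Then for all $p\in[1,\infty)$ and all $x,y\in\Omega$ with
$|x-y|\ge2\varepsilon$,
\begin{equation}\label{eq:main}
|x-y|^{d+1}\big\langle|\mathcal E_\varepsilon(x,y)|^p\big\rangle^{\frac1p}
\le C\,\varepsilon\,\mu_d\Big(\frac{|x-y|}{\varepsilon}\Big)
\ln\Big(2+\frac{|x-y|}{\varepsilon}\Big),
\end{equation}
where $C$ depends only on $d$, $p$, $\tau$, $\Omega$ and the constants in
\eqref{a:1}--\eqref{a:3}.
\end{theorem}

The next three remarks relate the statement and the proof to earlier work.

\begin{remark}
In \cite[Theorem~1.4]{WX} the bound has $\mu_d^2(R_0/\varepsilon)$ in place
of $\mu_d(|x-y|/\varepsilon)$. Since
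$1\le\mu_d(|x-y|/\varepsilon)\le\mu_d(R_0/\varepsilon)$, the estimate
\eqref{eq:main} is the same for $d\ge3$ and stronger for $d=2$. The second
term of \eqref{eq:E} is written there with $+\partial_{ij}\Gb$. This has to
be read as $-\partial_{x_i}\partial_{y_j}\Gb$, as for a function of $x-y$,
because $\mathcal E_\varepsilon$ must vanish when $a$ is constant. The
boundary regularity and boundary corrector estimates of
\cite[Theorems~1.1 and~1.2]{WX} are also recovered below
(Propositions~\ref{P:lip} and~\ref{P:cor}, Remarks~\ref{R:holder}
and~\ref{R:Q}). The CLT-scaling estimate \cite[Theorem~1.3]{WX} plays no role
in the expansion, and we do not consider it.
\end{remark}

\begin{remark}
For periodic coefficients the expansion is due to Avellaneda and Lin
\cite{AL91} in $\R^d$ and to Kenig, Lin and Shen \cite{KLS} in bounded
domains; Huang and Zhuge \cite{HZ} note that $C^{2,\tau}$ regularity suffices
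there. See \cite{BJL} for nonperiodic deterministic coefficients and
\cite{BGO,CJOX} for random coefficients in $\R^d$.

The closest proofs are those of \cite{KLS} and \cite{WX}. Both put the
Dirichlet corrector into a two-scale ansatz and estimate the residual. This
requires the size of $\Phi_\varepsilon-x$, the decay of its boundary layer,
Green function bounds weighted by the distance to $\partial\Omega$, and
H\"older bounds for the residual. In addition, \cite{KLS} first estimates
$G_\varepsilon-\Gb$ by a separate argument, while \cite{WX} uses annealed
Calder\'on--Zygmund estimates in domains and a boundary version of a lemma of
Bella, Giunti and Otto \cite{BGO}.

None of these is needed here. In place of an ansatz we use the exact formula
\begin{multline}\label{eq:key}
\nabla_xG_\varepsilon(x,y)-\nabla\Phi_{\varepsilon,i}(x)\,\partial_{x_i}\Gb(x,y)\\
=-\int_\Omega\nabla_x\nabla_zG_\varepsilon(x,z)\cdot
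\big(a^\varepsilon(z)-\ab\big)
\big(\nabla_z\Gb(z,y)-\nabla_x\Gb(x,y)\big)\,dz .
\end{multline}
Subtracting the constant $\nabla_x\Gb(x,y)$ makes the integral absolutely
convergent. It also accounts for the whole corrector term, so that
$\Phi_\varepsilon$ does not occur on the right. Within distance $2\varepsilon$
of $\partial\Omega\cup\{x,y\}$ we bound the integrand by its absolute value,
and elsewhere we integrate by parts once.
\end{remark}

\begin{remark}
Several ingredients are borrowed. The integration by parts is the identity
for the homogenization commutator in Josien and Otto \cite[Section~2.1]{JO},
who also use it for harmonic approximation; for the commutator itself see
\cite{DGO}. Expanding in one variable at a time is an idea of \cite{KLS}.
Propositions~\ref{P:lip} and~\ref{P:green} are known, and we prove them so
that no part of the difficulty is left to a citation. Lipschitz estimates of
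this type go back to Avellaneda and Lin \cite{AL87} and, for random
coefficients, to Armstrong and Smart \cite{AS}. Boundary versions are in
\cite{AM,Shen,AKM,WX,BFJR}. Instead of the usual excess decay we sum the
differences of successive approximations, as X.-J.~Wang \cite{XJW} does for
the Schauder estimates. The duality argument for the Green function is
standard.
\end{remark}

\subsection{Organization of the paper}

Section~\ref{sec:2} contains the commutator estimate (Lemma~\ref{L:comm}) and
the boundary Lipschitz estimate. In Section~\ref{sec:3} we bound the Green
function and apply the commutator estimate to it, which gives an annealed
bound for an integral operator $T$ (Lemma~\ref{L:T}). In Section~\ref{sec:4}
we apply $T$ to constants and bound $\nabla\Phi_\varepsilon$. In
Section~\ref{sec:5} we apply $T$ to derivatives of $\Gb$ and prove
Theorem~\ref{thm:main}.

\subsection{Notations}\label{sec:notation}

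\begin{enumerate}
\item \emph{Scaling.} If $G$ and $\mathcal E$ belong to the domain
$\Omega/\varepsilon$ and the operator $\mathcal L_1$, then
$G_\varepsilon(x,y)=\varepsilon^{2-d}G(x/\varepsilon,y/\varepsilon)$ and
$\mathcal E_\varepsilon(x,y)=\varepsilon^{-d}
\mathcal E(x/\varepsilon,y/\varepsilon)$. Our constants depend on $\Omega$
only through the facts (F1)--(F4) of Section~\ref{sec:2}, which are invariant
under dilations. So \emph{from now on $\varepsilon=1$ and $R_0\ge2$}, and we
drop the index $\varepsilon$. We may also assume $\alpha\le\tau$.

\item \emph{Estimates.} We write $\|Z\|_p:=\langle|Z|^p\rangle^{1/p}$ and
$\mu:=\mu_d$. A bound for $\|\cdot\|_p$ is asserted for every
$p\in[1,\infty)$. The constant in $\lesssim$ is deterministic and has the
dependence stated in Theorem~\ref{thm:main}.

\item \emph{Geometry.} For an open set $V$ let
$\delta_V:=\dist(\cdot,\partial V)$; sets such as $\{\delta_V<s\}$ are subsets
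of $V$. For $x\in\overline\Omega$ let
\[
U_r=U_r(x):=B_r(x)\cap\Omega,\qquad
N_r(f)=N_r(f;x):=\Big(r^{-d}\int_{U_r(x)}|f|^2\Big)^{1/2}.
\]
A \emph{$b$-solution in $U_r$} is a function $u\in H^1(U_r)$ with
$\nabla\cdot b\nabla u=0$ in $U_r$ and $u=0$ on $B_r(x)\cap\partial\Omega$.

\item \emph{Systems.} Repeated indices are summed. For vector-valued
unknowns, $\{e_i\}$ is the canonical basis of the space of gradient matrices,
and the index $i$ in $\phi_i$, $\sigma_i$, $\Phi_i$ and $F=F_ie_i$ refers to
this basis. Green matrices are treated one row or one column at a time.
\end{enumerate}

\section{Quenched boundary estimates}\label{sec:2}

In Sections~\ref{sec:2}--\ref{sec:4} it is enough that $\Omega$ be a bounded
$C^{1,\tau}$ domain, unless stated otherwise. We use the following classical
facts, none of which involves homogenization (see
\cite[Chapters~4--7]{GM} and \cite{Meyers}). Here $x\in\overline\Omega$,
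$0<r\le R_0$, and $b$ is one of $a$, $a^*$, $\ab$, $\ab^*$.

\begin{itemize}
\item[(F1)] \emph{Geometry.} For all $s,t>0$ we have
$|U_t\cap\{\delta_\Omega<s\}|\lesssim st^{d-1}$, and
$|B_t(z)\setminus\Omega|\gtrsim t^d$ if $z\in\partial\Omega$. Any
$z,z'\in\Omega$ are joined by a path in $\Omega$ of length $\lesssim|z-z'|$.

\item[(F2)] \emph{Caccioppoli's inequality.} A $b$-solution in $U_r$
satisfies $N_{r/2}(\nabla u)\lesssim r^{-1}N_r(u-c)$ for $c=0$, and for every
constant $c$ if $B_r(x)\subset\Omega$.

\item[(F3)] \emph{Schauder estimates.} Suppose that
$r^\alpha[b]_{C^{0,\alpha}(B_r(x))}\le1$, that
$-\nabla\cdot b\nabla u=\nabla\cdot f$ in $U_r$, and that $u=0$ on
$B_r(x)\cap\partial\Omega$. Then $\nabla u$ is continuous on
$\overline{U_{r/2}}$ and
\[
\sup_{U_{r/2}}|\nabla u|\lesssim N_r(\nabla u)+\sup_{U_r}|f|
+r^\alpha[f]_{C^{0,\alpha}(U_r)}.
\]
If $\Omega$ is $C^{2,\tau}$, $b$ is constant and $f=0$, then also
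$r\sup_{U_{r/2}}|\nabla^2u|\lesssim N_r(\nabla u)$.

\item[(F4)] \emph{$L^q$ estimates.} There is $q\in(2,2+\frac2d]$, independent
of $x$ and $r$, such that for $U=U_r$ the solution $v\in H^1_0(U)$ of
$-\nabla\cdot\ab^*\nabla v=g$ satisfies
\[
\|\nabla v\|_{L^q(U)}+s\|\nabla^2v\|_{L^q(\{\delta_U>s\})}
\lesssim r\|g\|_{L^q(U)}\qquad(0<s\le r).
\]
The bound for $\nabla v$ is Meyers' estimate. Its proof by Gehring's lemma
needs only the exterior density in (F1), which $U$ inherits from $\Omega$ and
the ball. The bound for $\nabla^2v$ then follows by summing the interior
$W^{2,q}$ estimate over balls of radius $s/2$.
\end{itemize}

\begin{proposition}[Lipschitz estimates]\label{P:lip}
There are stationary, almost surely locally bounded fields
$\chi,\mathcal C_*\ge1$ with $\|\chi\|_p+\|\mathcal C_*\|_p\lesssim1$ and
the following property. If $x\in\overline\Omega$, $0<R\le R_0$, and $u$ is an
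$a$-solution or an $a^*$-solution in $U_R(x)$, then
\begin{align}
N_r(\nabla u)&\lesssim N_R(\nabla u)\qquad\text{for }\chi(x)\le r\le R,
\label{eq:lip1}\\
|\nabla u(x)|&\lesssim\mathcal C_*(x)\,N_R(\nabla u).\label{eq:lip2}
\end{align}
\end{proposition}

The next lemma is the only result from homogenization theory that we quote,
and the only place where \eqref{a:2} enters.

\begin{lemma}[extended correctors \cite{GNO,JO}]\label{L:corr}
Under \eqref{a:1}--\eqref{a:3}, the constant coefficient $\ab$ is bounded and
elliptic, and there are random fields $\phi_i$ and
$\sigma_{ijk}=-\sigma_{ikj}$ in $C^1(\R^d)$, with stationary gradients, such
that
\begin{equation}\label{eq:helm}
(a-\ab)e_i=-a\nabla\phi_i+\nabla\cdot\sigma_i,\qquad
(\nabla\cdot\sigma_i)_j:=\partial_k\sigma_{ijk},
\end{equation}
$\|\nabla\phi\|_p\lesssim1$, and
$\|(\phi,\sigma)(z)-(\phi,\sigma)(x)\|_p\lesssim\mu(|z-x|)$. The same holds
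for $a^*$, with $\ab^*$ and fields $(\phi^*,\sigma^*)$.
\end{lemma}

This is \cite[Lemma~1]{GNO} together with \cite[Proposition~4.1]{JO}, and the
$C^1$ regularity follows from interior Schauder theory. The article \cite{JO}
is written for Gaussian ensembles but uses only the spectral gap and local
smoothness. The same input is quoted in \cite{WX}. We set
\begin{equation}\label{eq:H}
H_x(z):=1+\big|(\phi,\sigma,\phi^*,\sigma^*)(z)
-(\phi,\sigma,\phi^*,\sigma^*)(x)\big|,
\quad\text{so that}\quad\|H_x(z)\|_p\lesssim\mu(|z-x|).
\end{equation}
The setting is symmetric in $a$ and $a^*$, so every statement below has an
adjoint version.

\begin{lemma}[commutator estimate]\label{L:comm}
Let $V$ be a bounded open set, and let $u\in H^1_{\rm loc}(V)$ satisfy
$\nabla\cdot a\nabla u=0$ in $V$. Let $F\in H^1_{\rm loc}(V)$ be a vector
field with $|F||\nabla u|\in L^1(V)$. Then for all $s>0$ and $x\in\R^d$,
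\[
\Big|\int_VF\cdot(a-\ab)\nabla u\Big|\lesssim
\int_{\{\delta_V>s\}}H_x|\nabla F||\nabla u|
+\int_{\{\delta_V<2s\}}\Big(1+\frac{H_x}{s}\Big)|F||\nabla u|.
\]
\end{lemma}

\begin{proof}
Subtract constants so that $(\phi^*,\sigma^*)$ vanishes at $x$. Suppose first
that $F$ has compact support in $V$. By \eqref{eq:helm} for $a^*$,
\[
\int F\cdot(a-\ab)\nabla u
=\int F_i\big(-\nabla\phi_i^*\cdot a\nabla u
+\partial_k\sigma^*_{ijk}\,\partial_ju\big)
=\int\nabla F_i\cdot(\phi_i^*a+\sigma_i^*)\nabla u .
\]
The second equality uses $\int\nabla(F_i\phi_i^*)\cdot a\nabla u=0$, which is
the equation, and $\int\partial_k(F_i\sigma^*_{ijk})\partial_ju=0$, which
follows from skew-symmetry. In general, apply this identity to $\zeta F$,
where $\zeta:=\min\{1,(\delta_V/s-1)_+\}$, and bound the contribution of
$(1-\zeta)F$ by its absolute value.
\end{proof}

\begin{lemma}[approximation]\label{L:approx}
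There are $\kappa>0$ and a stationary, almost surely locally bounded field
$\chi\ge1$ with $\|\chi\|_p\lesssim1$ such that the following holds. Let
$1\le r\le R_0$, let $u$ be an $a$-solution in $U=U_r(x)$, and let
$h\in u+H^1_0(U)$ solve $\nabla\cdot\ab\nabla h=0$. Then
\[
N_r(u-h)\lesssim r\Big(\frac{\chi(x)}r\Big)^\kappa N_r(\nabla u).
\]
\end{lemma}

\begin{proof}
With $q$ from (F4), define $m>2$ by $\frac1m+\frac1q=\frac12$, and put
\[
X(x):=\sup_{t\ge1}\,t^{-1/4}\Big(\fint_{B_t(x)}H_x^m\Big)^{1/m}\ge1 .
\]
Up to a constant, the supremum is at most the sum over $t=2^k$. Hence
\eqref{eq:H} and Minkowski's inequality give
$\|X\|_p\lesssim\sum_{k\ge0}2^{-k/4}\mu(2^k)\lesssim1$ for $p\ge m$. The field
$X$ is stationary. It is locally bounded because $H_x\le H_0+H_0(x)$ and
$B_t(x)\subset B_{t+|x|}(0)$.

Write $|f|_\beta:=(r^{-d}\int_U|f|^\beta)^{1/\beta}$, normalize
$|\nabla u|_2=1$, and set $w:=u-h$. The energy estimate and Sobolev's
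inequality give $|w|_q\lesssim r$. Let $v\in H^1_0(U)$ solve
$-\nabla\cdot\ab^*\nabla v=r^{-2}w$, and let $s:=r^{1/2}$. By (F4),
\[
|\nabla v|_q+s\,\big|\one_{\{\delta_U>s\}}\nabla^2v\big|_q\lesssim1 .
\]
Testing the equation of $v$ with $w$, and those of $h$ and $u$ with $v$, we
get
\[
r^{-2}\int_U|w|^2=\int_U\nabla v\cdot\ab\nabla w
=-\int_U\nabla v\cdot(a-\ab)\nabla u .
\]
Apply Lemma~\ref{L:comm} with $F=\nabla v$, and then H\"older's inequality
with exponents $m,q,2$. Since $|\{\delta_U<2s\}|\lesssim sr^{d-1}$ by (F1),
\[
r^{-2}|w|_2^2\lesssim\frac{|H_x|_m}{s}+\Big(\frac sr\Big)^{1/m}
\lesssim X(x)\,r^{-1/(2m)}.
\]
This is the claim, with $\chi:=X^{2m}$ and $\kappa:=1/(4m)$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{P:lip}]
By symmetry it suffices to consider an $a$-solution.

\textbf{Step 1.} Large scales. Let $\chi(x)\le r\le R$ and $r_k:=8^{-k}R$,
and let $n$ be the last index with $r_n\ge r$. For $0\le k\le n$ let $h_k$ be
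the $\ab$-solution in $U_{r_k}$ given by Lemma~\ref{L:approx}, and put
\[
E_k:=N_{r_k}(\nabla u),\qquad A_k:=\sup_{U_{r_k/4}}|\nabla h_k|,\qquad
\omega_k:=(\chi(x)/r_k)^\kappa .
\]
By (F3) and the energy estimate, $A_0\lesssim E_0$. For $k<n$ the difference
$h_{k+1}-h_k$ is an $\ab$-solution in $U_{r_{k+1}}$. We apply (F3) and (F2) to
it, and then Lemma~\ref{L:approx} to $u-h_k$ and $u-h_{k+1}$. As
$\omega_{k+1}E_{k+1}\lesssim\omega_kE_k$, this gives
\begin{equation}\label{eq:A}
A_{k+1}\le A_k+Cr_k^{-1}N_{r_{k+1}}(h_{k+1}-h_k)\le A_k+C\omega_kE_k .
\end{equation}
Extended by zero outside $\Omega$, the function $h_k$ is $A_k$-Lipschitz in
$B_{r_k/4}(x)$. So $|h_k-c|\le r_kA_k$ in this ball, where $c:=h_k(x)$ if the
ball lies in $\Omega$ and $c:=0$ otherwise. By (F2) and Lemma~\ref{L:approx},
\begin{equation}\label{eq:Ek}
E_{k+1}\lesssim r_k^{-1}N_{r_k/4}(u-c)\lesssim A_k+\omega_kE_k .
\end{equation}
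Let $S_k:=E_0+\sum_{j<k}\omega_jE_j$. By \eqref{eq:A} and \eqref{eq:Ek} we have
$E_k\le CS_k$ for $k\le n$, and therefore $S_{k+1}\le(1+C\omega_k)S_k$. Since
$\sum_{k\le n}\omega_k\le(1-8^{-\kappa})^{-1}$, we conclude that
$N_r(\nabla u)\lesssim E_n\lesssim E_0$. This is \eqref{eq:lip1}.

\textbf{Step 2.} Small scales. Define
\begin{equation}\label{eq:ell}
\ell(x):=\big(1+[a]_{C^{0,\alpha}(B_1(x))}\big)^{-1/\alpha}\le1,\qquad
\mathcal C_*:=(\chi/\ell)^{d/2}.
\end{equation}
By \eqref{a:3}, $\|1/\ell\|_p+\|\mathcal C_*\|_p\lesssim1$. The estimate (F3)
applies on the radius $\min\{\ell(x),R\}$. Enlarging the ball and using
Step~1, we obtain
\[
|\nabla u(x)|\lesssim N_{\min\{\ell,R\}}(\nabla u)
\le\mathcal C_*(x)\,N_{\min\{\chi,R\}}(\nabla u)
\lesssim\mathcal C_*(x)\,N_R(\nabla u).\qedhere
\]
\end{proof}

\begin{remark}[not used later]\label{R:holder}
Lemma~\ref{L:approx} holds in Lipschitz domains. In a $C^1$ domain,
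$\ab$-solutions satisfy
$[h]_{C^{0,\beta}(U_{r/2})}\lesssim r^{1-\beta}N_r(\nabla h)$ for every
$\beta\in(0,1)$. For $\theta\le\frac14$ the argument for \eqref{eq:Ek} then
gives
\[
N_{\theta r}(\nabla u)\le C\big(\theta^{\beta-1}
+\theta^{-1-d/2}(\chi/r)^\kappa\big)N_r(\nabla u).
\]
Given $\gamma<\beta$, the factor on the right is at most $\theta^{\gamma-1}$
for a small fixed $\theta$ and all $r\ge C_\theta\chi$. Iteration gives the
large-scale H\"older estimate of \cite[Theorem~1.1(i)]{WX}.
\end{remark}

\section{Green functions}\label{sec:3}

Almost every realization of $a$ is H\"older continuous on $\overline\Omega$.
Hence $G$ exists and has the following qualitative properties (see
\cite{DM,HK,DK} and (F3)). The Green function of $a^*$ is the transpose of
$G(y,x)$. The functions $G$, $\nabla_xG$, $\nabla_yG$ and $\nabla_x\nabla_yG$
are continuous on $\overline\Omega\times\overline\Omega$ off the diagonal.
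Away from $y$, both $G(\cdot,y)$ and $\nabla_yG(\cdot,y)$ are $a$-solutions.
For bounded $f$ and $g$, the solution $w\in H^1_0(\Omega)$ of
$-\nabla\cdot a\nabla w=g+\nabla\cdot f$ is
\begin{equation}\label{eq:rep}
w(x)=\int_\Omega\big(G(x,z)g(z)-\nabla_zG(x,z)\cdot f(z)\big)\,dz .
\end{equation}

\begin{proposition}[decay estimates]\label{P:green}
For distinct $x,y\in\Omega$ and $k\in\{0,1\}$,
\begin{equation}\label{eq:G}
\|\nabla_x^k\nabla_yG(x,y)\|_p\lesssim|x-y|^{1-d-k}.
\end{equation}
For almost every realization the same bounds hold pointwise, with a finite
constant that depends on the realization. If $\Omega$ is $C^{2,\tau}$, then
\begin{equation}\label{eq:Gb}
|\nabla_x^k\nabla_y^l\Gb(x,y)|\lesssim|x-y|^{2-d-k-l}
\qquad\text{for }k\in\{1,2\},\ l\in\{0,1\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $r:=|x-y|$. In \eqref{eq:rep} take $g=0$ and $f$ supported in
$U_{r/2}(y)$. Then $w$ is an $a$-solution in $U_{r/2}(x)$, so \eqref{eq:lip2}
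and the energy estimate give
\[
\Big|\int\nabla_x\nabla_zG(x,z)\cdot f(z)\,dz\Big|=|\nabla w(x)|
\lesssim\mathcal C_*(x)\,r^{-d/2}\|f\|_{L^2}.
\]
By duality,
$N_{r/2}(\nabla\nabla_xG(x,\cdot);y)\lesssim\mathcal C_*(x)r^{-d}$. Applying
\eqref{eq:lip2} at $y$ to the $a^*$-solution $\nabla_xG(x,\cdot)$, we get
\[
|\nabla_x\nabla_yG(x,y)|\lesssim\mathcal C_*(x)\mathcal C_*(y)\,r^{-d}.
\]
Now let $e:=(x-y)/r$, and integrate this bound along the ray $x+te$ up to its
first point on $\partial\Omega$, where $\nabla_yG(\cdot,y)$ vanishes:
\[
|\nabla_yG(x,y)|\lesssim\mathcal C_*(y)\int_0^\infty
\frac{(\one_\Omega\mathcal C_*)(x+te)}{(r+t)^{d}}\,dt .
\]
Both assertions about $G$ follow, because $\mathcal C_*$ has all moments and
is almost surely bounded on $\Omega$.

By (F3), the same argument applies to $\ab$ and $\ab^*$ with
$\mathcal C_*=1$. This gives \eqref{eq:Gb} for $k=1$. The case $k=2$ follows
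from the last part of (F3), applied to $\nabla_y^l\Gb(\cdot,y)$ in
$U_{r/2}(x)$.
\end{proof}

The rest of the paper studies the operator
\begin{equation}\label{eq:T}
TF(x):=-\int_\Omega\nabla_zG(x,z)\cdot\big(a(z)-\ab\big)F(z)\,dz .
\end{equation}
If the vector field $F$ is bounded, then by \eqref{eq:rep}
\begin{equation}\label{eq:Tpde}
TF\in H^1_0(\Omega),\qquad
-\nabla\cdot a\nabla TF=\nabla\cdot(a-\ab)F\quad\text{in }\Omega .
\end{equation}

\begin{lemma}[resolvent identities]\label{L:res}
For distinct $x,y\in\Omega$,
\begin{equation}\label{eq:res}
\Phi_i(x)-x_i=Te_i(x),\qquad
G(x,y)-\Gb(x,y)=T\big[\nabla\Gb(\cdot,y)\big](x).
\end{equation}
\end{lemma}

\begin{proof}
The first identity follows from \eqref{eq:Tpde}, since $\ab e_i$ is constant.
For the second, take $g\in C_0^\infty(\Omega)$ and put
$u:=\int G(\cdot,y)g(y)\,dy$ and $\bar u:=\int\Gb(\cdot,y)g(y)\,dy$. Then
$\nabla\bar u$ is bounded and
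$-\nabla\cdot a\nabla(u-\bar u)=\nabla\cdot(a-\ab)\nabla\bar u$, so
$u-\bar u=T\nabla\bar u$. By Proposition~\ref{P:green} and Fubini's theorem,
this is the second identity integrated against $g(y)$. Both of its sides are
continuous in $y\ne x$.
\end{proof}

\begin{lemma}[annealed commutator estimate]\label{L:T}
Let $P\subset\Omega$ be a finite set, $x\in P$ and $V:=\Omega\setminus P$. Let
$F\in L^1(\Omega)$ be deterministic and locally Lipschitz in $V\cup\{x\}$.
Then
\begin{equation}\label{eq:Test}
\|\nabla^kTF(x)\|_p\lesssim\int_V\frac{\mu(|z-x|)}{|z-x|^{d-1+k}}
\Big(\one_{\{\delta_V>1\}}|\nabla F|+\one_{\{\delta_V<2\}}|F|\Big)(z)\,dz
\end{equation}
holds for $k=0$. If $F(x)=0$, then $TF$ is differentiable at $x$ and
\eqref{eq:Test} also holds for $k=1$.
\end{lemma}

\begin{proof}
We first check that, with an absolutely convergent integral,
\begin{equation}\label{eq:diff}
\nabla^kTF(x)=-\int_V\nabla_x^k\nabla_zG(x,z)\cdot(a(z)-\ab)F(z)\,dz .
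\end{equation}
We use the pointwise bounds of Proposition~\ref{P:green} for a fixed
realization. For $k=0$, \eqref{eq:diff} is the definition. If $F(x)=0$, then
$|F(z)|=O(|z-x|)$ near $x$. In the difference quotient of \eqref{eq:T} with
increment $h$, the ball $B_{2|h|}(x)$ therefore contributes $O(|h|)$. Outside
this ball the integrand is dominated by a multiple of
$|z-x|^{-d}|F(z)|\in L^1(\Omega)$. This proves \eqref{eq:diff} for $k=1$.

The function $u:=\nabla_x^kG(x,\cdot)$ satisfies $\nabla\cdot a^*\nabla u=0$
in $V$, and the integral in \eqref{eq:diff} equals
$\int_VF\cdot(a^*-\ab^*)\nabla u$. Apply Lemma~\ref{L:comm} for $a^*$ with
$s=1$, and then Minkowski's inequality. The result is \eqref{eq:Test}, because
\eqref{eq:H} and \eqref{eq:G} give
\[
\|H_x(z)\nabla u(z)\|_p\le\|H_x(z)\|_{2p}\|\nabla u(z)\|_{2p}
\lesssim\mu(|z-x|)\,|z-x|^{1-d-k}.\qedhere
\]
\end{proof}

We shall use this lemma only when $P$ has one or two points. In that case
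(F1) gives
\begin{equation}\label{eq:layer}
\big|\{\delta_V<2\}\cap\{\dist(\cdot,P)<R\}\big|\lesssim R^{d-1}
\qquad\text{for }R\ge1 .
\end{equation}

\section{Boundary correctors}\label{sec:4}

Only one estimate for the Dirichlet correctors is needed. It has no
logarithmic loss, even when $d=2$.

\begin{proposition}[gradient bound]\label{P:cor}
For every $x\in\Omega$ we have
$\|\nabla\Phi_i(x)\|_p+\|\nabla\Phi^*_i(x)\|_p\lesssim1$.
\end{proposition}

\begin{proof}
Let $\theta(z):=(1-|z-x|)_+$. By \eqref{eq:res},
\[
\nabla\Phi_i=e_i+\nabla T[\theta e_i]+\nabla T[(1-\theta)e_i].
\]
The energy estimate for \eqref{eq:Tpde} gives
$\|\nabla T[\theta e_i]\|_{L^2(\Omega)}\lesssim1$. So (F3), on the radius
$\ell(x)$ from \eqref{eq:ell}, gives
$|\nabla T[\theta e_i](x)|\lesssim\ell(x)^{-d/2}$, which has all moments. The
field $(1-\theta)e_i$ vanishes at $x$ and is constant outside $B_1(x)$. By
Lemma~\ref{L:T} with $P=\{x\}$, and by \eqref{eq:layer} on dyadic shells,
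\[
\|\nabla T[(1-\theta)e_i](x)\|_p
\lesssim\int_{\{\delta_V<2\}}\frac{\mu(|z-x|)\min\{1,|z-x|\}}{|z-x|^d}\,dz
\lesssim1+\sum_{j\ge0}2^{-j}\mu(2^{j})\lesssim1 .
\]
The proof for $\Phi_i^*$ is the same.
\end{proof}

\begin{remark}[not used later]\label{R:Q}
The other bounds of \cite[Theorem~1.2]{WX} follow, as they do there, from
Poisson's formula. Normalize $\phi$ to vanish at a point of $\Omega$, and let
$Q_i:=\Phi_i-x_i-\phi_i$. With $\nu$ the outer normal,
\[
Q_i(x)=\int_{\partial\Omega}\nu\cdot a^*\nabla_zG(x,z)\,\phi_i(z)\,dS(z).
\]
We have $\|\nabla_zG(x,z)\|_p\lesssim\delta_\Omega(x)|x-z|^{-d}$. Indeed, if
$\delta_\Omega(x)\ge|x-z|/2$ this follows from \eqref{eq:G} with $k=0$.
Otherwise, integrate \eqref{eq:G} with $k=1$ from $x$ to a nearest boundary
point. Since $\int_{\partial\Omega}|x-z|^{-d}dS(z)\lesssim1/\delta_\Omega(x)$,
we get $\|Q(x)\|_p+\delta_\Omega(x)\|\nabla Q(x)\|_p\lesssim\mu(R_0)$.
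Proposition~\ref{P:cor} and Lemma~\ref{L:corr} give
$\|\nabla Q(x)\|_p\lesssim1$.
\end{remark}

\section{Decay estimates of Green function's expansion}\label{sec:5}

Put $\Lambda(r):=\mu(r)\ln(2+r)$. The theorem follows from two applications
of the next estimate, one for each variable.

\begin{proposition}[fields with one pole]\label{P:pole}
Let $y\in\Omega$, and let $F\in C^1(\Omega\setminus\{y\})$ be deterministic
with
\begin{equation}\label{eq:pole}
|F(z)|+|z-y|\,|\nabla F(z)|\le|z-y|^{1-d}.
\end{equation}
Then for every $x\in\Omega$ with $r:=|x-y|\ge1$,
\begin{align}
\|TF(x)\|_p&\lesssim\Lambda(r)\,r^{1-d},\label{eq:p0}\\
\big\|F(x)+\nabla TF(x)-F_i(x)\nabla\Phi_i(x)\big\|_p
&\lesssim\Lambda(r)\,r^{-d}.\label{eq:p1}
\end{align}
\end{proposition}

\begin{proof}
\textbf{Step 1.} Reduction. Let $F^{(0)}:=F$ and $F^{(1)}:=F-F(x)$. By
linearity and the first identity in \eqref{eq:res},
\[
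F(x)+\nabla TF(x)-F_i(x)\nabla\Phi_i(x)=\nabla TF^{(1)}(x).
\]
So we must show that $\|\nabla^kTF^{(k)}(x)\|_p\lesssim\Lambda(r)r^{1-d-k}$
for $k=0,1$. Since $F^{(1)}(x)=0$, Lemma~\ref{L:T} applies in both cases, with
$P=\{x,y\}$.

\textbf{Step 2.} The integrand. For $z\in V$ let $t:=|z-x|$ and
$\rho:=\dist(z,P)$. We claim that
\begin{equation}\label{eq:pt}
t^{1-d-k}\big(|F^{(k)}(z)|+\rho|\nabla F(z)|\big)
\lesssim r^{2-d-k}\,\frac{\rho^{1-d}}{r+\rho}.
\end{equation}

Suppose that $t\le r/2$. Then $\rho=t$, $|F(z)|\lesssim r^{1-d}$ and
$|\nabla F(z)|\lesssim r^{-d}$. Moreover $|F(z)-F(x)|\lesssim tr^{-d}$. For
$t/r$ below a small constant, this follows by integrating $\nabla F$ along the
path from (F1), which stays in $B_{r/2}(x)$. For larger $t/r$ it follows from
the bound on $|F|$. These estimates give \eqref{eq:pt}.

Suppose that $t>r/2$. Then $t\ge(r+\rho)/3$, so
$t^{1-d-k}\lesssim r^{2-d-k}/(r+\rho)$. Also
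$|F(z)|+\rho|\nabla F(z)|\le\rho^{1-d}$ by \eqref{eq:pole}. This accounts for
every term except the one containing $F(x)$ when $k=1$. That term is
$t^{-d}|F(x)|\lesssim(r+\rho)^{-1}\rho^{1-d}r^{1-d}$, so \eqref{eq:pt} holds
again.

\textbf{Step 3.} Summation. Since $t\le r+\rho$, we have
$\mu(t)\lesssim\mu(r)\big(\frac{r+\rho}r\big)^{1/2}$. Inserting this and
\eqref{eq:pt} into \eqref{eq:Test}, we obtain
\[
\|\nabla^kTF^{(k)}(x)\|_p\lesssim\mu(r)\,r^{1-d-k}
\int_V\Big(\frac r{r+\rho}\Big)^{1/2}
\Big(\one_{\{\rho>1\}}\rho^{-d}+\one_{\{\delta_V<2\}}\rho^{1-d}\Big)dz .
\]
The set $\{\rho<1\}$ contributes $O(1)$ to the integral. By \eqref{eq:layer},
the shell $\{2^j\le\rho<2^{j+1}\}$ contributes at most
$C\min\{1,(2^{-j}r)^{1/2}\}$. The sum over $j\ge0$ is $\lesssim\ln(2+r)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
By scaling, we must show that
$\|\mathcal E(x,y)\|_p\lesssim\Lambda(r)r^{-d-1}$ whenever $r:=|x-y|\ge2$.

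\textbf{Step 1.} Expansion in one variable. By \eqref{eq:Gb}, the field
$F=\nabla\Gb(\cdot,y)$ satisfies \eqref{eq:pole} up to a constant. By
\eqref{eq:res}, $F+\nabla TF=\nabla G(\cdot,y)$. Hence \eqref{eq:p1} bounds the
quantity in \eqref{eq:key}:
\[
\big\|\nabla_xG(x,y)-\nabla\Phi_i(x)\,\partial_{x_i}\Gb(x,y)\big\|_p
\lesssim\Lambda(|x-y|)\,|x-y|^{-d}\qquad\text{for }|x-y|\ge1 .
\]
We use the adjoint version of this estimate. With
$g_j:=\partial_{y_j}\Gb(\cdot,y)$, it reads
\begin{equation}\label{eq:first}
\big\|\nabla_yG(z,y)-g_j(z)\nabla\Phi_j^*(y)\big\|_p
\lesssim\Lambda(|z-y|)\,|z-y|^{-d}\qquad\text{for }|z-y|\ge1 .
\end{equation}

\textbf{Step 2.} Correcting $g_j$ near $x$. Let $\eta$ be a smooth cut-off
function with $\eta=0$ in $B_{r/4}(y)$, $\eta=1$ outside $B_{r/2}(y)$ and
$|\nabla\eta|\lesssim1/r$. Put
\[
u_j:=g_j+T[\eta\nabla g_j].
\]
In $U_{r/2}(x)$ we have $\eta=1$ and $\nabla\cdot\ab\nabla g_j=0$. So
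\eqref{eq:Tpde} shows that $u_j$ is an $a$-solution in $U_{r/2}(x)$. By
\eqref{eq:Gb}, the field $r\eta\nabla g_j$ satisfies \eqref{eq:pole} up to a
constant. Every $z\in U_{r/2}(x)$ has $1\le r/2\le|z-y|\le3r/2$. Therefore
\eqref{eq:p0} and \eqref{eq:p1} give
\begin{align}
\sup_{z\in U_{r/2}(x)}\|u_j(z)-g_j(z)\|_p&\lesssim\Lambda(r)\,r^{-d},
\label{eq:u0}\\
\big\|\nabla u_j(x)-\partial_ig_j(x)\nabla\Phi_i(x)\big\|_p
&\lesssim\Lambda(r)\,r^{-d-1}.\label{eq:u1}
\end{align}

\textbf{Step 3.} Conclusion. The function
\[
W(z):=\nabla_yG(z,y)-u_j(z)\nabla\Phi_j^*(y)
\]
is an $a$-solution in $U_{r/2}(x)$, because $\nabla\Phi_j^*(y)$ does not depend
on $z$. By \eqref{eq:first}, \eqref{eq:u0}, Proposition~\ref{P:cor} and
H\"older's inequality, $\|W(z)\|_p\lesssim\Lambda(r)r^{-d}$ for all
$z\in U_{r/2}(x)$. By \eqref{eq:lip2} and (F2),
$|\nabla W(x)|\lesssim\mathcal C_*(x)\,r^{-1}N_{r/2}(W)$. The inequalities of
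H\"older and Minkowski now give
\begin{equation}\label{eq:W}
\|\nabla W(x)\|_p\lesssim r^{-1}\|\mathcal C_*(x)\|_{2p}
\sup_{z\in U_{r/2}(x)}\|W(z)\|_{2p}\lesssim\Lambda(r)\,r^{-d-1}.
\end{equation}
Finally, by the definitions of $\mathcal E$ and $W$,
\[
\mathcal E(x,y)=\nabla W(x)
+\big(\nabla u_j(x)-\partial_ig_j(x)\nabla\Phi_i(x)\big)
\otimes\nabla\Phi_j^*(y).
\]
The first term is bounded by \eqref{eq:W}. The second is bounded by
\eqref{eq:u1}, Proposition~\ref{P:cor} and H\"older's inequality. Thus
$\|\mathcal E(x,y)\|_p\lesssim\Lambda(r)r^{-d-1}$, which is \eqref{eq:main}
after undoing the scaling.
\end{proof}

\end{document}
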